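\documentclass[amsmath,amssymb,prl,onecolumn]{revtex4}
\usepackage{bm}

\begin{document}

\title{Decay of the regular phase space in driven elliptical billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of the four dimensional phase space of the weakly driven elliptical billiard is regular at high velocity. As the amplitude $C$ tends to zero and the velocity $V$ to infinity, the fraction of orbits that keep both adiabatic actions forever converges to an explicit function of $\sqrt C\ln V$, which falls from one to zero. Asymptotically all of these orbits lie on invariant tori. This proves that regular domains dominate for $\ln V\ll C^{-1/2}$, as simulations suggest, and shows that they then disappear in a second crossover. We also obtain the limit law for the change of the actions during one driving period. Both laws are governed by the gaps between Farey fractions.
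\end{abstract}
\maketitle

Billiards consist of nothing but free flight and reflection, yet their dynamics ranges from integrability to full chaos \cite{Berry}. A periodically moving wall exchanges energy with the particle and can cause Fermi acceleration (FA), an unbounded growth of the velocity. Invariant curves forbid FA in the smoothly breathing circle \cite{Kamphorst}, whereas a horseshoe of the static billiard generically produces it \cite{Gelfreich}. The ellipse lies between these cases, since it is integrable but has a separatrix.

Lenz \emph{et al.} found FA in the harmonically driven ellipse numerically \cite{Lenz08}. In a subsequent long-time study \cite{Lenz09} they reported that the phase space at high velocity consists of large regular domains and thin chaotic channels along the separatrix, and that subdiffusion of the velocity gives way to normal diffusion. Itin and Neishtadt \cite{Itin} had earlier applied asymptotic resonance theory to the same system. They argued that the actions jump whenever a change of eccentricity sweeps an orbit through a resonance, and that KAM tori prevail if the eccentricity is constant. The two pictures conflict, because resonances are dense and are also swept far from the separatrix. The closest rigorous result known to us, by Dettmann, Fain and Turaev \cite{DFT}, gives individual accelerating orbits once a quartic deformation is added to the wall. None of these works determines the size of the regular region at a given velocity and amplitude.

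In this Letter we compute that size exactly in the limit of weak driving and high velocity, with a full proof. Each of the two pictures turns out to hold in its own range of velocities, and a single function connects them.

We take the wall to be
\begin{equation}
\bm\gamma(\varphi,t)=(-a\sin\varphi,\;b\cos\varphi),\qquad a=A_0+CA_1\sin t,\qquad b=B_0+CB_1\sin t ,
\end{equation}
with $A_0>B_0>0$ and $D=A_0B_1-B_0A_1\neq0$, so that the eccentricity varies. The two driving modes of Ref.~\cite{Lenz09} are $A_0=2$, $B_0=A_1=1$, $B_1=\pm1$. Reflections are elastic in the frame of the wall. The static billiard conserves $v=|\bm v|$ and
\begin{equation}\label{lam}
\lambda=\bigl[a^2v_y^2+b^2v_x^2-(\bm r\times\bm v)^2\bigr]/v^2\in[0,a^2].
\end{equation}
The variable of Ref.~\cite{Lenz09} is $F=1-\lambda/b^2$, positive for rotators and negative for librators. Let $f^2=a^2-b^2$, $\tanh\xi_0=b/a$ and $z_+=\max(z,0)$. The two actions are $\mathcal I=(v/\pi)(j_1,j_2)$, where
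\begin{equation}\label{j}
j_1=\int_0^{\pi/2}(a^2-\lambda-f^2\sin^2\varphi)_+^{1/2}\,d\varphi,\qquad
j_2=\int_0^{\xi_0}(f^2\cosh^2\xi-a^2+\lambda)_+^{1/2}\,d\xi .
\end{equation}
Let $k^2$ be the smaller of $f^2/(a^2-\lambda)$ and its reciprocal, and $\mathrm K$ the complete elliptic integral of the first kind. With a prime on $j_1$, $j_2$, $\rho$ denoting $\partial_\lambda$, put
\begin{equation}\label{defs}
\rho=-\frac{j_2'}{j_1'},\qquad
\sigma=\pi\frac{\mathrm K(\sqrt{1-k^2})}{\mathrm K(k)},\qquad
w=\frac{|D|}{f^2\sqrt\lambda\,|j_1'|}\left|1-\frac{2\lambda j_1\rho'}{j_2+\rho j_1}\right|,\qquad
d\mu=\frac{8\,(j_1j_2'-j_2j_1')}{\pi^2ab}\,d\lambda .
\end{equation}
Finally, with all functions evaluated at $a=A_0$, $b=B_0$, define
\begin{equation}\label{R}
R(x)=\int_0^{A_0^2}P\!\left(\frac{x^2w}{4\sigma^2}\right)d\mu,\qquad
P(z)=\frac6{\pi^2}\iint_{\substack{0<s_1,s_2\le1\\ s_1+s_2>1}}\left(\frac1{s_1s_2}-z\right)_{\!+}ds_1\,ds_2 .
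\end{equation}
Here $P(z)=1-3z/\pi^2$ for $z\le1$, and $P$ decreases strictly to zero. We show below that $w>0$ almost everywhere. Hence $R$ is continuous and decreases strictly from $R(0)=1$ to $R(\infty)=0$.

Consider an ensemble that starts at $t=0$, uniformly distributed in the table and in the annulus $V\le v\le2V$. Its actions are of order $V$. Let $\Delta_{2\pi}$ and $\Delta_\infty$ be the suprema of $|\mathcal I(t)-\mathcal I(0)|$ over the first period and over all $t\ge0$. They are set to $\infty$ if the orbit ceases to be defined. Our result is the following theorem.

\emph{Let $C\to0$ and $V\to\infty$ with $\sqrt C\ln V\to x\in[0,\infty]$. Then}
\begin{align}
\Pr[\Delta_\infty\le1]&\longrightarrow R(x),\label{main1}\\
\Pr[\Delta_{2\pi}\le V^\delta]&\longrightarrow R\bigl((1-2\delta)x\bigr)\qquad\text{\emph{for every }}0\le\delta<\tfrac12 .\label{main2}
\end{align}
\emph{Up to a set of vanishing probability, the orbits counted in (\ref{main1}) lie on invariant tori of the collision map. The same holds if $\lambda$ is restricted initially to an interval, with $\mu$ conditioned on that interval.}

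The mechanism is as follows. During one period the rotation number $\rho$ sweeps an interval of length $Cw$. The fraction $m/q$ with the smallest denominator in this interval has $q$ of order $C^{-1/2}$, and crossing it changes the actions by roughly $\sqrt V e^{-\sigma q}$. The orbit is regular when this change is small. To prove this we replace the collision map by a smooth flow with explicit resonant terms. We then estimate the actions from above and from below, with the same threshold in $q$.

We begin with the static billiard. It separates in the coordinates $\bm r=f(-\cosh\xi\sin\varphi,\sinh\xi\cos\varphi)$, and the two momenta are $v$ times the integrands in (\ref{j}). We identify states related by the two mirror symmetries. Away from the separatrix and the minor axis, the collisions with given $v$ and $\lambda$ then form one circle with action $\mathcal I_1$. In the separated time a flight lasts $4j_2'/v$ and one turn around the circle lasts $-4j_1'/v$. Thus each flight advances the angle $\theta$ conjugate to $\mathcal I_1$ by $2\pi\rho$, and the mean chord length is $2(j_2+\rho j_1)$. The Liouville measure is $4\,d^2\mathcal I$ times the measure on the two angles, so $\mu$ is the distribution of $\lambda$ in our ensemble.

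The motion of $\varphi$ is that of a pendulum. Hence $\sin^2\varphi$ equals $\mathrm{sn}^2(\mathrm K\theta/\pi,k)$ for rotators and $k^2$ times this for librators. By Eq.~22.11.13 of Ref.~\cite{DLMF},
\begin{equation}\label{sn}
\mathrm{sn}^2(\mathrm K\theta/\pi,k)=\text{const}-\frac{\pi^2}{2k^2\mathrm K^2}\sum_{n\ne0}\frac{n\,e^{in\theta}}{\sinh n\sigma}.
\end{equation}

At fixed actions, $\rho$ depends on the table only through $\xi_0$, by scale invariance. Keeping $f$ fixed and varying $\xi_0$ and $A=a^2-\lambda$ gives
\[
dj_1=|j_1'|\,dA,\qquad dj_2=\sqrt\lambda\,d\xi_0-\rho|j_1'|\,dA,\qquad d\rho=\frac{d\xi_0}{2\sqrt\lambda\,|j_1'|}-\rho'\,dA .
\]
We impose $d(j_2/j_1)=0$ and use $\dot\xi_0=CD\cos t/f^2$. At fixed actions this yields
\begin{equation}\label{sweep}
\rho(t)=\rho(0)\pm\tfrac12Cw\sin t+O(C^2).
\end{equation}

The standard formulas for the real period of an elliptic integral give
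\[
|j_1'|=\frac{\mathrm K(k)}{2\max(f,\sqrt A)},\qquad 1-\rho=\frac1{2|j_1'|}\int_{\xi_0}^\infty\frac{d\xi}{\sqrt{f^2\cosh^2\xi-A}} .
\]
In particular $0<\rho<1$. At $F=0$ the last integral equals $f^{-1}\ln[(a+f)/b]$. With $l=\ln(1/|F|)$, the logarithmic expansion of $\mathrm K$ gives $|j_1'|\sim l/4f$ and $\sigma\sim\pi^2/l$ as $F\to0$ from either side, and therefore
\begin{equation}\label{sep}
|\rho'|\sim\frac{2\ln[(a+f)/b]}{b^2|F|\,l^2},\qquad \frac w{4\sigma^2}\sim\frac{4|D|\ln[(a+f)/b]}{\pi^4ab\,|F|\,l}.
\end{equation}
The functions $\rho'$ and $w^2$ are analytic on the rotator and librator intervals, so their zeros there are isolated. It therefore suffices to prove the theorem for $\lambda$ in a compact subinterval $\Gamma$ on which neither vanishes. Finitely many such intervals carry all but an arbitrarily small part of $\mu$.

From now on $\epsilon=1/V$, and $\mathcal D$ is the set of scaled actions $\epsilon\mathcal I$ with $\lambda\in\Gamma$ and $1\le\epsilon v\le2$ at $t=0$. We work in a fixed neighborhood of $\mathcal D$. The positive constants $c,c'$ may change from line to line but do not depend on $C$ or $\epsilon$. ``Smooth'' includes smooth dependence on $(\epsilon,C)$ down to zero.

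We first put the collision map $T$ into a slow--fast form, in the spirit of Ref.~\cite{Itin}. With $\bm u=\epsilon\bm v$, the quantities $p=\bm u\cdot\bm\gamma_\varphi$ and $E=u^2/2-\epsilon\,\bm u\cdot\bm\gamma_t$ are unchanged by a reflection. The map $T$ acts on $(\varphi,p,t,E)$ and preserves $\vartheta=p\,d\varphi-\epsilon^{-1}E\,dt$ up to the differential of the action of the flight \cite{Koiller}. By the implicit function theorem $T$ is smooth, and at $\epsilon=0$ it is the static map. Let a superscript $+$ mark values at the next collision, and let $L(\varphi,\varphi^+,a,b)$ be the static chord length. With $u=\sqrt{2E}$ in the leading terms,
\begin{equation}\label{slow}
t^+-t=\epsilon\,\partial_E(uL)+O(\epsilon^2),\qquad E^+-E=-\epsilon\,\partial_t(uL)+O(\epsilon^2).
\end{equation}

Let $(\theta,J)$ be the static angle and scaled action at frozen $\zeta=(E,a,b)$, and let $N(J,\zeta)$ be the second scaled action. Then $p\,d\varphi=J\,d\theta+dU+Z\cdot d\zeta$, with $U$ and $Z$ periodic in $\theta$. Insert this into the static identity $d(uL)=p^+d\varphi^+-p\,d\varphi+\partial_\zeta(uL)\cdot d\zeta$. It follows that $uL-U^++U$ is independent of $\theta$, so it equals its mean $2\pi(N+\rho J)$. Comparing the coefficients of $d\zeta$ gives
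\begin{equation}\label{cob}
\partial_\zeta(uL)+Z^+-Z=2\pi\,\partial_\zeta N .
\end{equation}

Put $Z_t=\dot aZ_a+\dot bZ_b$, $\mathsf Z=Z_E\,dE+Z_t\,dt$ and $\vartheta_s=J\,d\theta-\epsilon^{-1}E\,dt+s\mathsf Z$, so that $\vartheta=\vartheta_1+dU$. Following Moser \cite{Moser}, solve $\iota_{\epsilon X}d\vartheta_s=-\mathsf Z$ and integrate $\epsilon X$ from $s=0$ to $s=1$. At $\epsilon=0$ the linear system for $X$ is triangular, with $X^t=-Z_E$ and $X^E=Z_t$, so $X$ is smooth. We obtain coordinates, $O(\epsilon)$ close to the old ones, in which $\vartheta$ equals $\vartheta_0$ up to an exact form. The new time and energy are $t+\epsilon Z_E$ and $E-\epsilon Z_t$ up to $O(\epsilon^2)$. Keeping the old names, we find from (\ref{slow}) and (\ref{cob})
\begin{equation}\label{map}
\begin{aligned}
\theta^+&=\theta+2\pi\rho+O(\epsilon),& J^+&=J+\epsilon g+O(\epsilon^2),\\
t^+&=t+2\pi\epsilon\,\partial_EN+O(\epsilon^2),& E^+&=E-2\pi\epsilon\,\partial_tN+O(\epsilon^2).
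\end{aligned}
\end{equation}
The function $g$ has zero mean in $\theta$ because $T$ is exact symplectic. For $C=0$ the coordinate change is exactly $t\mapsto t+\epsilon Z_E$, and $g$ and all the error terms vanish.

To find $g$, call a function trivial if it is the sum of a $\theta$-independent term and a term $h(\theta+2\pi\rho)-h(\theta)$ with smooth $h$. Changing an observable by a smooth $O(\epsilon)$ term changes its first order increment by a trivial function. We may therefore use the physical action just after a collision, regarded as a function of $u^2/2$, $t$ and $\Lambda=u^2\lambda$. The increments of the first two are trivial by (\ref{map}).

During a flight, (\ref{lam}) shows that $\Lambda$ changes to first order by
\[
2\epsilon\,(a\dot a\,u_y^2+b\dot b\,u_x^2)L/u=2\epsilon ab\,(\dot a\,\partial_b+\dot b\,\partial_a)(uL),
\]
which is trivial by (\ref{cob}). On the wall $\Lambda=a^2b^2(\bm u\cdot\bm e)^2$, where $\bm e=(r_x/a^2,r_y/b^2)$ is normal to it. A reflection therefore changes $\sqrt\Lambda$ by
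\[
-2\epsilon ab\,\bm\gamma_t\cdot\bm e=-2\epsilon a\dot b+2\epsilon\,CD\cos t\,\sin^2\varphi .
\]
Since $\partial J/\partial\Lambda=j_1'/\pi u$, we conclude that
\begin{equation}\label{g}
g=\frac4\pi\sqrt\lambda\,j_1'\,CD\cos t\,\bigl(\sin^2\varphi-\langle\sin^2\varphi\rangle\bigr)+h(\theta+2\pi\rho)-h(\theta),
\end{equation}
where $h$ is smooth with zero mean in $\theta$. At $C=0$ the function $h$ is invariant under the rotation. As $\rho$ is irrational on a dense set, $h$ vanishes there. We remove $h$ by the canonical change generated by $\epsilon$ times a $\theta$-primitive of $h$, which replaces $J$ by $J-\epsilon h+O(\epsilon^2)$. It moves $t$ and $E$ only by $O(\epsilon^2)$ and so preserves the form of (\ref{map}).

Next we suspend $T$. Write $\theta_1=\theta$ and let $\theta_2$ be an auxiliary time. A function $\mathcal N$ generates the flow
\[
\frac{d}{d\theta_2}(\theta_1,J,t,E)=(-\partial_J\mathcal N,\;\partial_{\theta_1}\mathcal N,\;\epsilon\,\partial_E\mathcal N,\;-\epsilon\,\partial_t\mathcal N).
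\]
Let $\Phi_{\theta_2}$ be the flow of $N$, for which $\partial_JN=-\rho$. By (\ref{map}), the exact symplectic map $\Phi_{2\pi}^{-1}T$ moves $(\theta,J)$ by $O(\epsilon)$ and $(t,E)$ by $O(\epsilon^2)$. It thus has a generating function $\epsilon G$ in mixed variables, where $G$ is smooth, periodic in $\theta$ and $t$, and zero for $C=0$. At $\epsilon=0$ we have $\partial_\theta G=g$.

Take a smooth step $\chi$ on $[0,2\pi]$ that equals $0$ near $0$ and $1$ near $2\pi$. Compose $\Phi_{\theta_2}$ with the map generated by $\epsilon\chi(\theta_2)G$. This path joins the identity to $T$. It is the flow of $\mathcal N=N+\epsilon N_1$, where $N_1$ is smooth and periodic in $\theta_2$ and equals $\chi'(\theta_2)G(\theta_1-\rho\theta_2)$ at $\epsilon=0$. Now set $I=(J,\mathcal N)$, solve for $E=H$ using $\partial_EN>0$, and take $t$ as the time. Then $T$ is the return map to $\theta_2=0$ of the system
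\begin{equation}\label{H}
\dot\theta=\epsilon^{-1}\partial_IH,\qquad \dot I=-\epsilon^{-1}\partial_\theta H,\qquad H=H_0(I,t)+\epsilon H_1(I,\theta,t)+\epsilon^2H_2 ,
\end{equation}
with $\theta=(\theta_1,\theta_2)\in\mathbb T^2$. Here $H_0$ is the static energy, and $H_1$, $H_2$ are smooth and $O(C)$ with all their derivatives in $(I,\theta,t)$.

The frequencies are $\omega=\partial_IH_0=\omega_2(\rho,1)$ with $\omega_2>0$. Since $\omega$ is homogeneous of degree one and $\rho'\ne0$, the Hessian of $H_0$ is invertible. Moreover $H_1=-\omega_2N_1|_{\epsilon=0}$. By (\ref{sn}) and (\ref{g}), its Fourier coefficient at $\bm n=(n,-m)$ with $n\neq0$ is
\begin{equation}\label{Hn}
H_{\bm n}=iC\cos t\;\Xi(I,t)\,\frac{\hat\chi(n\rho-m)}{\sinh n\sigma},\qquad \hat\chi(z)=\int_0^{2\pi}\chi'(s)e^{-izs}ds .
\end{equation}
The factor $\Xi$ is smooth, independent of $\bm n$ and nowhere zero. The function $\hat\chi$ decays faster than any power, and $\hat\chi(0)=1$.

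At a collision, $I-\epsilon\mathcal I$ is smooth and vanishes for $\epsilon=0$ and for $C=0$. Between collisions both $I$ and $\epsilon\mathcal I$ vary by $O(\epsilon C)$. Hence $I/\epsilon=\mathcal I+O(C)$ along every orbit. The states of the billiard and of (\ref{H}) at $t=0$ both parametrize the orbits of $T$, and both carry the invariant symplectic volume. Up to $o(1)$, we may therefore compute probabilities with the uniform measure on $\mathcal D\times\mathbb T^2$.

We now turn to the arithmetic. Fix $0\le\delta<\frac12$. For $I_0\in\mathcal D$ evaluate $\rho_0$, $w$ and $\sigma$ at $(I_0,t=0)$, and set
\[
Q=(1-2\delta)\,\frac{\ln V}{2\sigma},\qquad\text{so that}\qquad e^{-\sigma Q}=\epsilon^{1/2-\delta}.
\]
Call $I_0$ \emph{$\tau$-free} if the interval of length $\tau Cw$ centered at $\rho_0$ contains no fraction with denominator at most $\tau Q$.

We use the following known result \cite{Hall,Kargaev}, in the local form of Proposition~1 of Ref.~\cite{Marklof}. Let the center of an interval of length $d$ be uniformly distributed in a fixed subinterval of $[0,1]$. If $d\to0$ and $dQ^2\to z$, the probability that the interval contains no fraction with denominator at most $Q$ tends to $P(z)$. (Smallest denominators were proposed as a diagnostic for invariant tori in Ref.~\cite{Meiss}.) Cut $\Gamma$ into short pieces, on which $w$, $\sigma$ and the density of $\rho_0$ are nearly constant. Monotonicity in $d$ and $Q$ then gives
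\begin{equation}\label{farey}
\Pr[\lambda\in\Gamma,\ I_0\text{ is $\tau$-free}]\longrightarrow\int_\Gamma P\!\left(\tau^3(1-2\delta)^2\,\frac{x^2w}{4\sigma^2}\right)d\mu .
\end{equation}
The same monotonicity covers $x=0$ and $x=\infty$.

Our first estimate confines the actions. \emph{Fix $\tau>1$. After removing a set of $I_0$ of vanishing measure, every orbit starting at a $\tau$-free $I_0$ has $\Delta_{2\pi}=o(V^\delta)$.}

To prove it, evaluate $\omega$ and $H_{\bm n}$ at $I_0$. Let $\bar H_{\bm n}=\sup_t(|H_{\bm n}|+|\partial_tH_{\bm n}|)$, fix a large integer $\nu$, and define
\[
d_{\bm n}(t)=(\bm n\cdot\omega)^2+\epsilon,\qquad \Sigma_\alpha(t)=\sum_{\bm n\ne0}|\bm n|^\nu\,\bar H_{\bm n}\,d_{\bm n}^{-\alpha}\qquad(\alpha=\tfrac12,1).
\]
We claim that, outside the removed set,
\begin{equation}\label{Sig}
\sup_t\Sigma_{1/2}+\int_0^{2\pi}\Sigma_1\,dt=o(V^\delta),\qquad \int_0^{2\pi}\Sigma_{1/2}\,dt=o(1).
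\end{equation}
By (\ref{Hn}), and by smoothness if $n=0$,
\[
\bar H_{\bm n}\le cC\,(1+|n|)^{\nu+3}\,e^{-(\sigma-cC)|n|}\,(1+|m|)^{-\nu-2}.
\]
The terms with $n=0$ contribute $O(C)$ to both sums. The others fall into three ranges.

(i) Let $1\le|n|\le C^{-1/5}$. Remove those $I_0$ for which $|n\rho_0-m|<C^{1/4}/n^2$ for some $n\ge1$ and some $m$. They have measure $O(C^{1/4})$. For the others, (\ref{sweep}) gives $|n\rho(t)-m|\ge C^{1/4}/2n^2$. This range contributes $O(C^{1/2})$.

(ii) Let $C^{-1/5}<|n|\le\tau Q$. Since $I_0$ is $\tau$-free and $\tau>1$, (\ref{sweep}) gives $|n\rho(t)-m|\ge cC$. This range contributes $O(C^{-1}e^{-cC^{-1/5}})$.

(iii) Let $|n|>\tau Q$. There is an $\eta>0$ such that $e^{-(\sigma-cC)|n|}\le\epsilon^{1/2-\delta+\eta}e^{-c'|n|}$. As $d_{\bm n}\ge\epsilon$, the contribution to $\Sigma_{1/2}$ is $O(\epsilon^{\eta-\delta})$. Since $\rho'\neq0$, for every $t$ we have
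\[
\int_{\mathcal D}d_{\bm n}^{-1}\,dI_0\le c\,\epsilon^{-1/2},\qquad \int_{\mathcal D}d_{\bm n}^{-1/2}\,dI_0\le c\ln V .
\]
The contributions to the two time integrals thus have means $O(\epsilon^{\eta-\delta})$ and $O(\epsilon^{\eta}\ln V)$ over $\mathcal D$. By Markov's inequality they exceed these bounds by a factor $\epsilon^{-\eta/2}$ only on a set of vanishing measure, which we remove. This proves (\ref{Sig}).

Now write $I=I_0+\epsilon y$. We perform one averaging step with regularized denominators,
\[
y=\tilde y+\partial_\theta W,\qquad W(\theta,t)=\sum_{\bm n\ne0}\frac{i\,\bm n\cdot\omega}{d_{\bm n}}\,H_{\bm n}\,e^{i\bm n\cdot\theta}.
\]
This change is canonical and periodic in $t$. What it leaves of the perturbation is
\[
\Pi=\epsilon^{-1}\bigl(H_1-\langle H_1\rangle+\omega\cdot\partial_\theta W\bigr)+\partial_tW=\sum_{\bm n\ne0}\frac{H_{\bm n}}{d_{\bm n}}\,e^{i\bm n\cdot\theta}+\partial_tW .
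\]
Termwise differentiation, with $d_{\bm n}\le c|\bm n|^2$, gives $\|W\|_{C^\nu}\le c\Sigma_{1/2}$ and $\|\Pi\|_{C^{\nu-1}}\le c\Sigma_1$ as functions of $\theta$. From (\ref{H}),
\begin{equation}\label{eom}
\dot\theta=\epsilon^{-1}\omega(t)+O(1+|y|),\qquad \dot y=-\epsilon^{-1}\partial_\theta H_1(I_0,\theta,t)+O(C)(1+|y|).
\end{equation}
Hence $|\dot{\tilde y}|\le c\Sigma_1+c(C+\Sigma_{1/2})(1+|y|)$. Integrating over a period and using (\ref{Sig}) gives $\sup|y|\le o(V^\delta)+o(1)\sup|y|$. This proves the estimate, and by continuity it also keeps the orbit inside our neighborhood of $\mathcal D$.

For $\delta=0$ the confinement becomes permanent. \emph{Orbits on invariant tori with $\Delta_\infty=o(1)$ have at least the probability of the $\tau$-free set, up to $o(1)$.}

Let $I_0$ be one of the $\tau$-free points kept above, and let $\mathsf H$ be the Hessian of $H_0$ at $(I_0,0)$. On $|\tilde y|\le4$ the Hamiltonian for $(\theta,\tilde y)$ is, up to a function of $t$,
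\[
\epsilon^{-1}\omega(t)\cdot\tilde y+\tfrac12\,\tilde y\cdot\mathsf H\tilde y+\Pi+O(C+\epsilon+\Sigma_{1/2}),
\]
with the error measured in $C^{\nu-1}$. Passing to the angle $\theta-\epsilon^{-1}\int_0^t\omega$ removes the first term. By (\ref{Sig}), the $C^{\nu-1}$ norms of the last two terms have time integral $o(1)$. By Gronwall's inequality the period map is, on $|\tilde y|\le3$, within $o(1)$ in $C^{\nu-2}$ of the linear twist
\begin{equation}\label{twist}
(\theta,\tilde y)\mapsto(\theta+\theta_*+2\pi\mathsf H\tilde y,\ \tilde y),\qquad \theta_*=\epsilon^{-1}\int_0^{2\pi}\omega\,dt\pmod{2\pi}.
\end{equation}

We apply the KAM theorem for maps \cite{Poschel,Shang}. If $\nu$ is large enough and $\mathsf H$ is invertible, every smooth exact symplectic map sufficiently $C^{\nu-2}$ close to (\ref{twist}) has invariant tori arbitrarily $C^1$ close to $\tilde y=\text{const}$, and they cover all but an arbitrarily small part of $\mathbb T^2\times\{|\tilde y|\le2\}$. This holds uniformly, because $(\theta_*,\mathsf H)$ ranges over a compact set. On these tori $y$ varies by $o(1)$ for all times. The flow sweeps each of them into a three dimensional torus, whose section $\theta_2=0$ is an invariant torus of $T$.

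Finally, tile the action plane by squares of side $\epsilon$. A square containing one of the points $I_0$ kept above lies in $|\tilde y|\le2$, so the tori have relative measure $1-o(1)$ in it. These squares cover all such points, which proves the claim.

Our second estimate goes in the opposite direction and holds for every orbit. \emph{Fix $\tau<1$, and let $C$ and $\epsilon$ be small with $C\ge\epsilon^{1/4}$. Suppose that the interval of length $\tau Cw$ centered at $\rho_0$ contains a reduced fraction $m/q$ with $q\le\epsilon^{-1/8}$. Then every orbit starting at $I_0$ satisfies}
\begin{equation}\label{lower}
\Delta_{2\pi}\ge cC\sqrt V\,e^{-(\sigma+c'C)q}-c'q .
\end{equation}

Let $Y=\sup_{[0,2\pi]}|y|$. We may assume $Y\le\epsilon^{-1/2}$, since otherwise there is nothing to prove. Put $\bm q=(q,-m)$ and let $M$ be a large constant. By (\ref{sweep}) there is a time $t_1\in[\pi/2,3\pi/2]$ with $\bm q\cdot\omega(t_1)=Mq\sqrt\epsilon$, and $|\cos t_1|\ge c$ because $\tau<1$. On $[t_1,t_1+\sqrt\epsilon]$, Eqs.~(\ref{H}) and (\ref{eom}) give
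\[
\dot\theta=\epsilon^{-1}\omega(t_1)+O(\epsilon^{-1/2}),\qquad \ddot\theta=O(\epsilon^{-1}),
\]
with constants independent of $M$. The phase $\Psi=\bm q\cdot\theta$ therefore has $\dot\Psi=q\epsilon^{-1/2}(M+O(1))$. Fix $M$ so large that $\Psi$ increases by exactly $2\pi$ between $t_1$ and a time $t_2\le t_1+\sqrt\epsilon/q$. We evaluate
\[
\mathcal X=\epsilon\int_{t_1}^{t_2}\dot y_1\,e^{-i\Psi}\,\dot\Psi\,dt
\]
in two ways. An integration by parts that takes the derivative off $y_1$ gives $|\mathcal X|\le cq\sqrt\epsilon\,Y$.

On the other hand, $\epsilon\dot y_1=-\partial_{\theta_1}H_1(I_0,\theta,t_1)+O(\sqrt\epsilon)$, and we expand the right side in a Fourier series. Because $\Psi$ makes one full turn, the multiples of $\bm q$ contribute exactly $-2\pi iqH_{\bm q}$. By smoothness, the remaining harmonics with $|\bm n|>\epsilon^{-1/4}$ contribute $O(\sqrt\epsilon)$. Any other harmonic $\bm n=(n,-\tilde m)$ has $|nm/q-\tilde m|\ge1/q$, so its phase $\Theta=(\bm n-\bm q)\cdot\theta$ obeys
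\[
|\dot\Theta|\ge\frac c{q\epsilon},\qquad |\ddot\Theta|\le c\,\epsilon^{-5/4}.
\]
One integration by parts then gives $\int e^{i\Theta}\dot\Psi\,dt=O(q^2\sqrt\epsilon)$. The Fourier coefficients are absolutely summable, so
\[
\mathcal X=-2\pi iqH_{\bm q}+O(q^2\sqrt\epsilon),\qquad\text{and hence}\qquad Y\ge c\,\epsilon^{-1/2}|H_{\bm q}|-c'q .
\]
At $t_1$ we have $q\rho-m=O(q\sqrt\epsilon)$, so (\ref{Hn}) yields $|H_{\bm q}|\ge cCe^{-(\sigma+c'C)q}$. This proves (\ref{lower}).

The theorem now follows. If $x>0$, then $C\ge c/\ln^2V$. For $\tau<1$ and any $I_0$ that is not $\tau$-free, (\ref{lower}) applies with $q\le\tau Q$ and gives
\[
\Delta_{2\pi}\ge V^{1/2-\tau(1/2-\delta)-o(1)}\gg V^\delta .
\]
So the probability in (\ref{main2}), restricted to $\Gamma$, is asymptotically at most (\ref{farey}) for every $\tau<1$. For $x=0$ this bound is trivial. By the first estimate it is asymptotically at least (\ref{farey}) for every $\tau>1$. Letting $\tau\to1$ proves (\ref{main2}). For $\delta=0$ the invariant tori already attain the lower bound, while $\Delta_\infty\ge\Delta_{2\pi}$ gives the upper bound. This proves (\ref{main1}) and the statement about tori, and completes the proof.

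The theorem shows how the phase space evolves with the velocity. For $\ln V\ll C^{-1/2}$, all but a vanishing fraction of the ensemble lies on invariant tori and never accelerates. This establishes the dominant regular domains of Ref.~\cite{Lenz09} for weak driving, over an exponentially long range of velocities. More generally, asymptotically at most a fraction $1-R(x)$ of the ensemble can show FA. The limit (\ref{main1}) does not depend on the tolerance: by (\ref{main2}), the bound $1$ can be replaced by any larger bound of size $V^{o(1)}$.

The regular fraction near a given caustic is $P(x^2w/4\sigma^2)$. For small $x$, Eq.~(\ref{sep}) shows that regular orbits are a minority in a layer around the separatrix whose edge is given by
\begin{equation}
|F|\ln(1/|F|)\asymp x^2\simeq C\ln^2V .
\end{equation}
The irregular layer is thus thin, but it widens as the velocity grows. At $\ln V$ of order $C^{-1/2}$ it invades the whole phase space, which is the second crossover. For $\ln V\gg C^{-1/2}$, all but a vanishing fraction of the orbits change their actions by at least $V^{1/2-o(1)}$ within one period.

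The last regime is also reached at a fixed small amplitude. An interval of length $Cw/2$ always contains a fraction with $q\le1+2/(Cw)$. By (\ref{lower}), every orbit starting in $\Gamma$ then has $\Delta_{2\pi}\ge c(C)\sqrt V$ once $V$ is large, with $c(C)>0$. The regular domains seen in simulations are therefore an intermediate stage and not the limit of high velocity.

We have obtained the exact law by which adiabatic invariance is lost in the weakly driven ellipse. It depends on amplitude and velocity only through $\sqrt C\ln V$, and it reconciles the regular domains of Ref.~\cite{Lenz09} with the resonant scattering of Ref.~\cite{Itin}. A period contains of order $V$ collisions, so changes of order $\sqrt V$ per period are what normal diffusion would require. We have not controlled the correlations between successive periods, however. We therefore prove neither that the irregular orbits accelerate nor that their mean velocity grows like the square root of the number of collisions. The explicit flow (\ref{H}), (\ref{Hn}) offers a starting point for these questions.

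\begin{thebibliography}{99}
\bibitem{Berry} M. V. Berry, Eur. J. Phys. \textbf{2}, 91 (1981).
\bibitem{Kamphorst} S. Oliffson Kamphorst and S. Pinto de Carvalho, Nonlinearity \textbf{12}, 1363 (1999).
\bibitem{Gelfreich} V. Gelfreich and D. Turaev, J. Phys. A \textbf{41}, 212003 (2008).
\bibitem{Lenz08} F. Lenz, F. K. Diakonos, and P. Schmelcher, Phys. Rev. Lett. \textbf{100}, 014103 (2008).
\bibitem{Lenz09} F. Lenz, C. Petri, F. R. N. Koch, F. K. Diakonos, and P. Schmelcher, \emph{Evolutionary phase space in driven elliptical billiards}, arXiv:0904.3636 (2009).
\bibitem{Itin} A. P. Itin and A. I. Neishtadt, Regul. Chaotic Dyn. \textbf{8}, 59 (2003); arXiv:nlin/0306004.
\bibitem{DFT} C. P. Dettmann, V. Fain, and D. Turaev, Nonlinearity \textbf{31}, 667 (2018).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chap.~22.
\bibitem{Koiller} J. Koiller, R. Markarian, S. Oliffson Kamphorst, and S. Pinto de Carvalho, Nonlinearity \textbf{8}, 983 (1995).
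\bibitem{Moser} J. Moser, Trans. Amer. Math. Soc. \textbf{120}, 286 (1965).
\bibitem{Hall} R. R. Hall, J. London Math. Soc. (2) \textbf{2}, 139 (1970).
\bibitem{Kargaev} P. P. Kargaev and A. A. Zhigljavsky, J. Number Theory \textbf{65}, 130 (1997).
\bibitem{Marklof} J. Marklof, \emph{Smallest denominators}, arXiv:2310.11251; see also H. Chen and A. Haynes, Int. J. Number Theory \textbf{19}, 1405 (2023).
\bibitem{Meiss} J. D. Meiss and E. Sander, Physica D \textbf{428}, 133048 (2021).
\bibitem{Poschel} J. P\"oschel, Comm. Pure Appl. Math. \textbf{35}, 653 (1982).
\bibitem{Shang} Z. Shang, J. Dynam. Differential Equations \textbf{12}, 357 (2000).
\end{thebibliography}

\end{document}
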